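\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Surgery formula for the relative Yamabe invariant]
{A short proof of the surgery formula for the relative Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Humbert's formula for the relative Yamabe
constant under attachment of a handle. The argument works with test functions
and partitions of unity, and solves no differential equation. It also proves
the surgery theorem of Ammann, Dahl and Humbert, and in both cases it
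computes the limit exactly.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent Let $(X,g)$ be a Riemannian manifold of dimension $m\geq 3$, possibly
with boundary, and put $a=\frac{4(m-1)}{m-2}$ and $p=\frac{2m}{m-2}$. By a
{\it test function} we mean a Lipschitz function with compact support. It need
not vanish on $\partial X$. The {\it Yamabe constant} is
$$\mu(X,g)=\inf_{u\neq 0}\frac{Q_g(u)}{\|u\|_p^2},\qquad
Q_g(u)=\int_X\big(a|du|^2+\Scal_g u^2\big)+2\int_{\partial X}H_gu^2,$$
where $u$ runs over the test functions and $H_g$ is the trace of the second
fundamental form of $\partial X$ (positive for a Euclidean ball). Replacing
$(g,u)$ by $(\phi^{p-2}g,u/\phi)$ changes neither $Q_g(u)$ nor $\|u\|_p$, so
$\mu(X,g)$ depends only on the conformal class $[g]$. Let $\mS^m$ and $\mS^m_+$
be the round sphere and hemisphere. For compact $X$, test functions
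concentrated at a point give the classical bounds \cite{aubin,escobar}
\begin{equation}\label{upper}
\mu(X,g)\leq\mu(\mS^m),\qquad\text{and}\qquad
\mu(X,g)\leq\mu(\mS^m_+)\ \text{ if }\partial X\neq\emptyset .
\end{equation}

\noindent Gromov and Lawson \cite{gl} and Schoen and Yau \cite{sy} showed that
positive scalar curvature survives surgery of codimension at least $3$.
Quantitative versions were found by Kobayashi \cite{kobayashi} for connected sums
and by Petean and Yun \cite{py} in the non-positive case. The general result is
proved in \cite{adh}.

\begin{theorem}\label{adh} {\bf (Ammann, Dahl, Humbert; 2008)}
For $n\geq3$ and $0\leq k\leq n-3$ there is a constant $\beta_{n,k}>0$, with
$\beta_{n,0}=+\infty$, having the following property. If $M^\#$ results from a
closed Riemannian $n$-manifold $(M,h)$ by a $k$-dimensional surgery, then
$M^\#$ carries metrics $h_\theta$ with
\begin{equation}\label{closed}
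\lim_{\theta\to0}\mu(M^\#,h_\theta)\geq\min\big(\mu(M,h),\beta_{n,k}\big).
\end{equation}
\end{theorem}

\noindent Now let $(\Om,g)$ be compact with boundary $M$, and let $h=\partial g$
be the induced metric. Then $\mu(\Om,g)$ is the {\it relative Yamabe constant}
\cite{escobar,ab}, denoted by $\mu(\Om,[g];M,[h])$ in \cite{humbert}. Our subject
is the main result of that paper, \cite[Theorem 1.4]{humbert}.

\begin{theorem}\label{humbert} {\bf (Humbert; 2008)}
For $n\geq2$ and $0\leq k\leq n-2$ there is a constant $\alpha_{n,k}>0$, with
$\alpha_{n,0}=+\infty$, having the following property. Let $(\Om,g)$ be a compact
Riemannian $(n+1)$-manifold with boundary $(M,h)$. Let $\Om^\#$ result from $\Om$
by attaching a handle along a framed $k$-sphere in $M$, and put
$M^\#=\partial\Om^\#$. Then $\Om^\#$ carries metrics $g_\theta$ with
$$\lim_{\theta\to0}\mu(\Om^\#,g_\theta)\geq\min\big(\mu(\Om,g),\alpha_{n,k}\big).$$
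If $k\leq n-3$, then moreover the metrics $h_\theta=\partial g_\theta$ are those of
Theorem \ref{adh}, and they satisfy \eqref{closed}.
\end{theorem}

\noindent The proof in \cite{humbert} first deforms $g$ to a product near $M$. It
then takes Escobar's minimizers on $\Om^\#$, reflects them to the double, and
reenters the proof of Theorem \ref{adh}. That proof is a blow-up analysis in
several cases, which rests on an $L^2$-estimate for solutions of the Yamabe
equation on the neck. We know of no other proof of either theorem for
general $k$.

We prove both theorems at once, in a sharper form. Let $0\leq k\leq m-3$ and
$q=m-k-1\geq 2$. Let $S\subset\mR^{q+1}$ be either the unit sphere $S^q$ or the
closed hemisphere $S^q_+=S^q\cap\{y_{q+1}\geq0\}$, with round metric $\sigma$. The
{\it model spaces} are
$$Z=\mR^k\times\mR\times S,\qquad G_c=e^{2c\tau}|dz|^2+d\tau^2+\sigma,
\qquad c\in[-1,1].$$
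We set
$$\La=\inf_{|c|\leq1}\mu(Z,G_c),$$
and we write $\La=\La^*_{m,k}$ if $S=S^q$, and $\La=\La^+_{m,k}$ if $S=S^q_+$.

\begin{theorem}\label{main}
The constants $\La^*_{m,k}$ and $\La^+_{m,k}$ are positive. In the situation of
Theorem \ref{adh}, the metrics $h_\theta$ of \cite{adh}, recalled in Paragraph
\ref{sum}, satisfy
\begin{equation}\label{main1}
\lim_{\theta\to0}\mu(M^\#,h_\theta)=\min\big(\mu(M,h),\La^*_{n,k}\big).
\end{equation}
In the situation of Theorem \ref{humbert}, there are metrics $g_\theta$ on
$\Om^\#$ with
\begin{equation}\label{main2}
\lim_{\theta\to0}\mu(\Om^\#,g_\theta)=\min\big(\mu(\Om,g),\La^+_{n+1,k}\big),
\end{equation}
and with $\partial g_\theta=h_\theta$ if $k\leq n-3$. For $k=0$ the two limits are
$\mu(M,h)$ and $\mu(\Om,g)$.
\end{theorem}

\noindent Theorems \ref{adh} and \ref{humbert} follow, with
$\beta_{n,k}=\La^*_{n,k}$ and $\alpha_{n,k}=\La^+_{n+1,k}$ for $k\geq1$. Nothing
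is lost in the constants, see Remark \ref{constants}.

The idea is as follows. Cutting a test function $u$ into pieces by slowly
varying cut-off functions costs only a small multiple of $\|u\|_2^2$. On the
neck, each piece lives in a region which is almost isometric to part of a model
space. On the model spaces $Q$ dominates the squared $L^2$-norm, since
$k\leq m-3$, and this pays for the cutting. Thus we need no minimizers, no blow-up,
no doubling and no preparation of $g$ near the boundary. Apart from
\eqref{upper}, the only analytic facts we quote are the Sobolev and trace
inequalities on one fixed compact domain.

The ingredients have the following origins. The metrics and the model spaces
are those of \cite{adh}, and the use of half of the construction to attach a
handle is from \cite{humbert}. For $S=S^q$ the positivity of $\La$ is known
\cite[Section 3]{adh}, and the computation in Lemma \ref{model} also underlies the
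estimates for solutions in \cite{adh,adh2}. Formula \eqref{ims} is the IMS
localization formula \cite{cfks}. Patching Sobolev inequalities with such
partitions of unity goes back to Aubin, see \cite{lp}, and see \cite{acm} for
singular spaces. For $k=0$, cutting functions along a long cylinder is
Kobayashi's method \cite{kobayashi}; further results on connected sums are in
\cite{schwartz,yao,li}. Our contribution is the observation that localization
{\it inside} the neck replaces the whole analysis of solutions, for every $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surgery}\label{surgery}

\noindent After two elementary lemmas, we describe the connected sum along a
submanifold and compute the limit of its Yamabe constants. Submanifolds of the
interior and of the boundary are treated together.

\subsection{Partitions of unity}

\begin{lemma}\label{partition}
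Let $(\chi_j)$ be a locally finite family of Lipschitz functions on $(X,g)$ with
$\sum\chi_j^2=1$, and let $u$ be a test function. Then
\begin{equation}\label{ims}
Q_g(u)=\sum_jQ_g(\chi_ju)-a\int_Xu^2\sum_j|d\chi_j|^2 .
\end{equation}
If $\lambda_j\geq\lambda$ are real numbers and at most one $\lambda_j$ is
negative, then
\begin{equation}\label{minkowski}
\sum_j\lambda_j\|\chi_ju\|_p^2\geq\lambda\|u\|_p^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{ims}, expand $|d(\chi_ju)|^2$ and use $\sum\chi_jd\chi_j=0$. If
$\lambda\geq0$, then \eqref{minkowski} follows from the triangle inequality in
$L^{p/2}$ applied to $u^2=\sum\chi_j^2u^2$. If $\lambda<0$, drop the non-negative
terms and use $\|\chi_ju\|_p\leq\|u\|_p$.
\end{proof}

\subsection{The model spaces}
We abbreviate $Q_{G_c}$ to $Q_c$.

\begin{lemma}\label{model}
There is a constant $C=C(m,k)$ such that for all $|c|\leq1$ and all test
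functions $v$ on $(Z,G_c)$,
$$\|v\|_2^2\leq Q_c(v)\qquad\text{and}\qquad
\|dv\|_2^2+\|v\|_p^2+\int_{\partial Z}v^2\leq C\,Q_c(v).$$
In particular $\La>0$.
\end{lemma}

\begin{proof}
The boundary of $Z$, if there is one, is totally geodesic, and
$\Scal_{G_c}=q(q-1)-c^2k(k+1)$. The volume density is $e^{kc\tau}$, and an
integration by parts gives McKean's inequality \cite{mckean}:
$$\int_\mR\Big((\partial_\tau v)^2-\frac{k^2c^2}{4}v^2\Big)e^{kc\tau}d\tau
=\int_\mR\Big(\partial_\tau v+\frac{kc}{2}v\Big)^2e^{kc\tau}d\tau\geq0 .$$
Hence
$$Q_c(v)\geq\Big(q(q-1)-c^2k(k+1)+\frac a4c^2k^2\Big)\|v\|_2^2 .$$
The coefficient is affine in $c^2$. It equals $q(q-1)$ for $c=0$ and
$\frac a4(q-1)^2$ for $c^2=1$. Both numbers are at least $1$ because $q\geq2$.
This proves the first inequality. It follows that
$a\|dv\|_2^2\leq Q_c(v)+k(k+1)\|v\|_2^2\leq (1+k(k+1))Q_c(v)$.

For $j\in\mZ$, the map $(z,\tau)\mapsto(e^{cj}z,\tau-j)$ is an isometry from the
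slab $\{j\leq\tau\leq j+1\}$ onto the slab $\{0\leq\tau\leq1\}$. Translations in
$z$ are isometries too. So $Z$ is tiled by isometric copies of
$[0,1]^k\times[0,1]\times S$, and on this set $e^{-2}G_0\leq G_c\leq e^2G_0$. The
Sobolev and trace inequalities therefore give
$$\|v\|_{L^p(P)}^2+\int_{P\cap\partial Z}v^2\leq C(m,k)\int_P\big(|dv|^2+v^2\big)$$
on every tile $P$. Since $\|v\|_p^2\leq\sum_P\|v\|^2_{L^p(P)}$, summing over the
tiles finishes the proof.
\end{proof}

\subsection{Connected sums along a submanifold and their metrics}\label{sum}
Let $(X,g)$ be compact of dimension $m$, not necessarily connected. Let $W$ be a
closed manifold of dimension $k\leq m-3$, and let $W_1,W_2$ be disjoint embedded
copies of $W$. There are two cases.
\begin{itemize}
\item {\it Interior case.} The $W_i$ lie in the interior of $X$, and their normal
bundles have given orthonormal trivializations. We put $S=S^q$ and let
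$w_i(x,y)$, for $x\in W$ and $y\in\mR^{q+1}$, be the normal exponential map of
$W_i$.
\item {\it Boundary case.} The $W_i$ lie in $\partial X$, and their normal bundles
in $\partial X$ have given orthonormal trivializations. We put $S=S^q_+$. For
$y=(y',y_{q+1})$ with $y_{q+1}\geq0$, we define $w_i(x,y)$ by applying the normal
exponential map of $W_i$ in $(\partial X,\partial g)$ to $(x,y')$, and then
following the inward normal geodesic for time $y_{q+1}$.
\end{itemize}
Write $y=r\omega$ with $r=|y|$ and $\omega\in S$. For small $R\in(0,1)$, the maps
$w_1,w_2$ are diffeomorphisms from $\{r<2R\}$ onto disjoint neighborhoods of
$W_1,W_2$. We view $r$ as a function on $X$, equal to $2R$ outside these
neighborhoods. In both cases
$$w_i^*g=\gamma_i+|dy|^2+T_i,$$
where $\gamma_i$ is a metric on $W$ and $T_i$ is a smooth symmetric tensor which
vanishes at all points with $y=0$.

For $0<\ep<R$, the {\it connected sum along $W$}, denoted by $X^\#$, is obtained
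by removing $\{r<\ep\}$ from $X$ and identifying $w_1(x,\ep\omega)$ with
$w_2(x,\ep\omega)$. Put $t=-\ln(r/\ep)$ on the first side and $t=\ln(r/\ep)$ on
the second. For $\ep<b\leq R$, the {\it neck} $U(b)=\{r<b\}\subset X^\#$ is then
$$U(b)=\{(x,t,\omega)\in W\times\mR\times S\ :\ r=\ep e^{|t|}<b\}.$$
We regard $T_i$ as a smooth tensor on the whole neck by substituting
$y=r_i\omega$, where $r_1=\ep e^{-t}$ and $r_2=\ep e^t$. Note that $r_i\leq r$.

We now recall the metrics of \cite{adh,humbert}. For each small $\theta>0$ choose
$\delta_0\in(0,\theta)$, $A\in[\theta^{-1},\delta_0^{-1})$ and a smooth function
$f$ of $r$, which we take non-increasing, such that $f=-\ln r$ for $r\geq\theta$,
$f=\ln A$ for $r\leq\delta_0$, and
$$\Big|\frac{df}{d\ln r}\Big|\leq1,\qquad
\sup\Big|\frac{d^2f}{d(\ln r)^2}\Big|\to0\quad\text{as }\theta\to0 .$$
For example, fix a smooth $\Psi$ with $0\leq\Psi'\leq1$, $\Psi(s)=s$ for $s\leq0$
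and $\Psi(s)=1$ for $s\geq2$. Then one can take
$f=-\ln\theta+\theta^{-1}\Psi(\theta\ln(\theta/r))$, $A=\theta^{-1}e^{1/\theta}$
and any $\delta_0\leq\theta e^{-2/\theta}$.

Put $\ep=e^{-A}\delta_0$. On the neck $f$ is a smooth function of $t$, and
\begin{equation}\label{f}
|f'|\leq1,\qquad\|f''\|_\infty\to0,\qquad r\leq e^{-f}\leq\max(r,\theta).
\end{equation}
Fix a smooth positive function $F$ of $r$ which equals $1/r$ for $r\leq R$ and
$1$ for $r\geq3R/2$. Fix also a smooth $\zeta:\mR\to[0,1]$ with $|\zeta'|\leq1$
which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Set
$\zeta_2(t)=\zeta(t/A)$, $\zeta_1=1-\zeta_2$ and
$$\gamma(t)=\zeta_1\gamma_1+\zeta_2\gamma_2,\qquad
\bar g_\theta=e^{2f}\gamma(t)+dt^2+\sigma .$$
Define
\begin{equation}\label{metric}
g_\theta=\begin{cases}
F^2g&\text{where }r\geq\theta,\\
\bar g_\theta+e^{2f}(\zeta_1T_1+\zeta_2T_2)&\text{on }U(R).
\end{cases}
\end{equation}
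Where $\theta\leq r<R$ we have $|t|\geq A$, and both expressions equal $r^{-2}g$.
As quadratic forms, $|T_i|\leq Cr_i\big(\gamma_i+r_i^2(dt^2+\sigma)\big)$. Since
$e^fr_i\leq1$, this gives $|g_\theta-\bar g_\theta|\leq Cr\,\bar g_\theta$. So there
is $b_0\in(0,R)$, independent of $\theta$, with
\begin{equation}\label{half}
g_\theta\geq\tfrac12\bar g_\theta\quad\text{on }U(b_0).
\end{equation}
In particular $g_\theta$ is a Riemannian metric on $X^\#$ for $\theta<b_0$.

\subsection{The Yamabe constant of the connected sum}
\subsubsection{Statement of the result}

\begin{theorem}\label{general}
In both the interior case and the boundary case,
$$\lim_{\theta\to0}\mu(X^\#,g_\theta)=\min\big(\mu(X,g),\La\big).$$
\end{theorem}

\subsubsection{Proof of Theorem \ref{general}}
We first compare the neck with the model spaces. Let $\theta<b\leq b_0$, let
$x_0\in W$, and let $t_0$ satisfy $\ep e^{|t_0|}<b$. For $\rho>0$ and $L\geq1$
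consider the {\it box}
$$B=\{(x,t,\omega)\in U(b)\ :\ \dist_{\gamma_1}(x,x_0)<\rho,\ |t-t_0|<L\}.$$
For small $\rho$, take normal coordinates $x=(x^1,\dots,x^k)$ of the metric
$\gamma(t_0)$ at $x_0$, and put
$$z=e^{f(t_0)}x,\qquad\tau=t-t_0,\qquad c=f'(t_0)\in[-1,1].$$
The map $(z,\tau,\omega)$ identifies $B$ with an open subset of $Z$, and
$B\cap\partial X^\#$ with $B\cap\partial Z$.

\begin{lemma}\label{box}
Put $\eta=\rho+b+\|f''\|_\infty$. For every $L$ there are $\eta_L,C_L>0$,
independent of $\theta,b,\rho,x_0,t_0$, such that the following holds if
$\eta\leq\eta_L$. For every test function $v$ supported in $B$, replacing $G_c$ by
$g_\theta$ multiplies each of $Q(v)$, $\|v\|_2^2$ and $\|v\|_p^2$ by a factor in
$[1-C_L\eta,1+C_L\eta]$.
\end{lemma}

\begin{proof}
We claim that $g_\theta-G_c=O(\eta)$ in $C^2(B)$. Here $C^2$-norms are taken with
respect to $G_0=|dz|^2+d\tau^2+\sigma$, and implied constants may depend on $L$.
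The metrics $\gamma(t_0)$ lie on a fixed compact segment of metrics on $W$.
Hence $|x|$ is uniformly comparable to $\dist_{\gamma_1}(x,x_0)$, and the
coefficients of $\gamma_i$ and $T_i$ in the coordinates $(x,y)$ are uniformly
bounded in $C^3$. We make three observations.
\begin{itemize}
\item[(i)] We have $\partial_z=e^{-f(t_0)}\partial_x$ with $e^{-f(t_0)}\leq b$, and
$\zeta_i',\zeta_i''=O(1/A)=O(b)$. The coefficients of $\gamma(t)$ in the
coordinates $x$ equal $\delta_{jl}$ at $(x_0,t_0)$. So they are
$\delta_{jl}+O(\rho+b)$ in $C^2(B)$.
\item[(ii)] By Taylor's formula, $f(t)-f(t_0)-c\tau=O(\|f''\|_\infty)$ in
$C^2(B)$. So $e^fdx^j=e^{c\tau}dz^j+O(\eta)$ in $C^2(B)$.
\item[(iii)] The forms $e^fdy^l=e^fr_i(d\omega^l\pm\omega^ld\tau)$ are bounded in
$C^2(B)$, because $e^fr_i\leq1$ and the first two derivatives of
$\ln(e^fr_i)=f\pm t+\ln\ep$ are bounded. The functions $y^l=r_i\omega^l$ are $O(b)$
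in $C^2(B)$. Hence so are the coefficients of $T_i$, which vanish for $y=0$.
\end{itemize}
By (i) and (ii), $\bar g_\theta-G_c=O(\eta)$. By (ii) and (iii),
$e^{2f}\zeta_iT_i=O(b)$. The claim follows.

On $\{|\tau|<L\}$ the metrics $G_c$ are bounded in $C^2$ and uniformly equivalent
to $G_0$. So for small $\eta$, the norms of covectors and the interior and
boundary volume elements of $g_\theta$ and $G_c$ agree up to factors $1+O(\eta)$.
Their scalar curvatures and mean curvatures differ by $O(\eta)$. This proves the
statement for $\|v\|_2$ and $\|v\|_p$. Together with Lemma \ref{model} it gives
\[
|Q_{g_\theta}(v)-Q_c(v)|\leq
O(\eta)\Big(\|dv\|_2^2+\|v\|_2^2+\int_{\partial Z}v^2\Big)\leq O(\eta)\,Q_c(v).
\qedhere
\]
\end{proof}

\noindent The next lemma passes from boxes to the whole neck. It is the main
step of the proof.

\begin{lemma}\label{neck}
Let $0<\lambda<\La$. There are $\kappa>0$ and $b\in(0,b_0]$ such that for all
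small $\theta$ and all test functions $u$ on $(X^\#,g_\theta)$ supported in $U(b)$,
$$Q_{g_\theta}(u)\geq\lambda\|u\|_p^2+\kappa\|u\|_2^2 .$$
\end{lemma}

\begin{proof}
Define $\kappa$ by $\lambda/\La+3\kappa=1$. By the definition of $\La$ and Lemma
\ref{model}, on every model space we have
$$(1-\kappa)Q_c(v)=\frac\lambda\La Q_c(v)+2\kappa Q_c(v)
\geq\lambda\|v\|_p^2+2\kappa\|v\|_2^2 .$$
Choose $\ell\geq1$ with $2a\ell^{-2}\leq\kappa/2$ and put $L=4\ell$. By Lemma
\ref{box} we can fix $\rho>0$ so small that, whenever $b\leq\rho$ and
$\|f''\|_\infty\leq\rho$,
\begin{equation}\label{inbox}
Q_{g_\theta}(v)\geq\lambda\|v\|_p^2+2\kappa\|v\|_2^2
\end{equation}
for all $v$ supported in a box. The norms are now those of $g_\theta$.

Fix finitely many smooth functions $\psi_i$ on $W$ with $\sum\psi_i^2=1$, each
supported in an open $\gamma_1$-ball of radius $\rho$. Then
$\sum|d\psi_i|^2_{\gamma(t)}\leq C_\rho$, where $C_\rho$ is independent of $t$,
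$b$ and $\theta$. For $j\in\mZ$ let $\varphi_j(t)=\cos(t/\ell-j\pi/2)$ if
$|t/\ell-j\pi/2|\leq\pi/2$, and $\varphi_j(t)=0$ otherwise. The support of
$\varphi_j$ has length $\pi\ell<L$. Moreover $\sum\varphi_j^2=1$, and
$\sum(\varphi_j')^2=\ell^{-2}$ almost everywhere. The functions
$\chi_{ij}=\psi_i\varphi_j$ satisfy $\sum\chi_{ij}^2=1$. By \eqref{half} and
\eqref{f}, on $U(b)$ we have
$$a\sum_{i,j}|d\chi_{ij}|^2_{g_\theta}\leq2a\big(\ell^{-2}+C_\rho e^{-2f}\big)
\leq\frac\kappa2+2aC_\rho b^2 .$$
Fix $b\leq\min(\rho,b_0)$ so that the right-hand side is at most $\kappa$. Each
$\chi_{ij}u$ is supported in a box. So for small $\theta$, Lemma \ref{partition}
and \eqref{inbox} give
\[
Q_{g_\theta}(u)\geq\sum_{i,j}\big(\lambda\|\chi_{ij}u\|_p^2
+2\kappa\|\chi_{ij}u\|_2^2\big)-\kappa\|u\|_2^2
\geq\lambda\|u\|_p^2+\kappa\|u\|_2^2 .\qedhere
\]
\end{proof}

\noindent{\bf The lower bound.} Let $0<\lambda<\La$, take $\kappa$ and $b$ from
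Lemma \ref{neck}, and let $\delta>0$. On $X^\#$ define
$$s=\ln\frac{b}{2r},\qquad\phi=\min\Big(\delta\max(s,0),\frac\pi2\Big),\qquad
\chi_0=\cos\phi,\qquad\chi_1=\sin\phi .$$
The function $|d\chi_0|^2+|d\chi_1|^2=|d\phi|^2$ vanishes unless
$0\leq\delta s\leq\pi/2$. In that range it is at most $2\delta^2$ by \eqref{half},
while $\chi_1\geq\delta s/2$. Hence
\begin{equation}\label{error}
a\big(|d\chi_0|^2+|d\chi_1|^2\big)\leq\kappa\chi_1^2+2a\delta^2\,\mathbf 1_K,
\qquad K=\big\{0\leq s\leq\sqrt{8a/\kappa}\big\}.
\end{equation}
For small $\theta$ we have $g_\theta=F^2g$ on $K$ and near the support of $\chi_0$.
In particular, the volume $V$ of $K$ depends neither on $\theta$ nor on $\delta$.

Let $u$ be any test function on $X^\#$. Conformal invariance and Lemma
\ref{neck} give
$$Q_{g_\theta}(\chi_0u)\geq\mu(X,g)\|\chi_0u\|_p^2,\qquad
Q_{g_\theta}(\chi_1u)\geq\lambda\|\chi_1u\|_p^2+\kappa\|\chi_1u\|_2^2 .$$
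Insert these inequalities and \eqref{error} into \eqref{ims}. The terms
$\kappa\|\chi_1u\|_2^2$ cancel. By \eqref{minkowski} and H\"older's inequality,
whatever the sign of $\mu(X,g)$, we obtain
\begin{align*}
Q_{g_\theta}(u)&\geq\mu(X,g)\|\chi_0u\|_p^2+\lambda\|\chi_1u\|_p^2
-2a\delta^2\int_Ku^2\\
&\geq\Big(\min\big(\mu(X,g),\lambda\big)-2a\delta^2V^{2/m}\Big)\|u\|_p^2 .
\end{align*}
Letting $\theta\to0$, then $\delta\to0$, and then $\lambda\to\La$, we get
$$\liminf_{\theta\to0}\mu(X^\#,g_\theta)\geq\min\big(\mu(X,g),\La\big).$$

\smallskip
\noindent{\bf The upper bound.} A cut-off function on $X$ which rises linearly
from $0$ at $r=\delta$ to $1$ at $r=2\delta$ has Dirichlet energy
$O(\delta^{q-1})$, and this tends to $0$ with $\delta$. So $\mu(X,g)$ can be
computed with test functions $v$ which vanish near $W_1\cup W_2$. For such $v$
and small $\theta$, the function $F^{-(m-2)/2}v$ on $(X^\#,g_\theta)$ has the same
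quotient as $v$ on $(X,g)$. Thus $\limsup\mu(X^\#,g_\theta)\leq\mu(X,g)$.

Now let $|c|\leq1$ and let $v\neq0$ be a test function on $Z$. Choose $L\geq 1$
such that $v$ is supported in $\{|\tau|<L\}$. At the two ends of $U(\theta)$ the
derivative $f'$ equals $1$ and $-1$. So $f'(t_0)=c$ for some $t_0$ with
$\ep e^{|t_0|}\leq\theta$, and $e^{f(t_0)}\geq1/\theta$ by \eqref{f}. Consider a box
centered at $t_0$ with $\rho=b=\sqrt\theta$. As soon as $e^L\theta<\sqrt\theta$,
its image in $Z$ contains $\{|z|<\theta^{-1/2}/C,\ |\tau|<L\}$ for a fixed $C$. So
it contains the support of $v$ for small $\theta$. As $\eta\to0$, Lemma \ref{box}
gives $\limsup\mu(X^\#,g_\theta)\leq Q_c(v)/\|v\|_p^2$. Taking the infimum over $v$
and $c$, we get $\limsup\mu(X^\#,g_\theta)\leq\La$. Theorem \ref{general} is
proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Attachment of handles}\label{handles}

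\noindent We use the standard description of surgeries and handles as connected
sums \cite[Chapter VI]{kosinski}. Consider a framed $k$-sphere in $M$, whose
framing we may take orthonormal, and the standard sphere
$S^k\subset\mS^n=\partial\mS^{n+1}_+$. The connected sum of $M$ and $\mS^n$ along
these spheres is the manifold $M^\#$ given by the surgery. If $M=\partial\Om$,
the connected sum of $\Om$ and the disk $\mS^{n+1}_+$ along them is the manifold
$\Om^\#$ with the corresponding handle attached.

\subsection{Proof of Theorem \ref{main}}
The constants are positive by Lemma \ref{model}. The numbers $\mu(\mS^n)$ and
$\mu(\mS^{n+1}_+)$ are positive too. So \eqref{upper} and Lemma \ref{partition},
applied to the characteristic functions of the two summands, show that
$$\mu(M\amalg\mS^n)=\mu(M,h)\quad(n\geq3),\qquad
\mu(\Om\amalg\mS^{n+1}_+)=\mu(\Om,g)\quad(n\geq2).$$
Formula \eqref{main1} is now the interior case of Theorem \ref{general}, with
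$X=M\amalg\mS^n$, $m=n$ and $W=S^k$. Formula \eqref{main2} is the boundary case,
with $X=\Om\amalg\mS^{n+1}_+$, $m=n+1$ and $W=S^k$. The condition $k\leq m-3$ reads
$k\leq n-3$ in the first case and $k\leq n-2$ in the second.

Suppose that $k\leq n-3$, and use the same $R,F,\zeta,\delta_0,A,f$ in both
constructions. By definition, the maps $w_i$ of $\Om\amalg\mS^{n+1}_+$ restrict on
$\{y_{q+1}=0\}$ to the maps $w_i$ of $M\amalg\mS^n$. So $r$, $t$, $\gamma_i$, $T_i$
and $\sigma$ restrict to the corresponding objects for $M\amalg\mS^n$, and
\eqref{metric} gives $\partial g_\theta=h_\theta$.

Finally let $k=0$. Then $Z=\mR\times S$ is conformal to $\mS^m$, or to $\mS^m_+$,
with two points removed. Hence $\La^*_{n,0}\geq\mu(\mS^n)$ and
$\La^+_{n+1,0}\geq\mu(\mS^{n+1}_+)$. By \eqref{upper}, the minima in \eqref{main1}
and \eqref{main2} are $\mu(M,h)$ and $\mu(\Om,g)$. This proves Theorem \ref{main},
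and with it Theorems \ref{adh} and \ref{humbert}. \qed

\subsection{Remarks}

\begin{remark}\label{constants}
The constant $\La_{n,k}$ of \cite{adh} is defined through solutions of the Yamabe
equation on the model spaces. It equals $\La^*_{n,k}$ if $k\leq n-4$ or $n\leq6$,
see \cite[Theorem 3.1]{ag}, which builds on \cite{adh2}. Since \eqref{main1} is an
equality, every constant $\beta_{n,k}$ for which the metrics $h_\theta$ satisfy
\eqref{closed} obeys
$\min(\mu(M,h),\beta_{n,k})\leq\min(\mu(M,h),\La^*_{n,k})$. So our bound is at least
as strong as the original one in all dimensions.
\end{remark}

\begin{remark}
The metrics built in \cite{humbert} have minimal boundary, although this is not
part of Theorem \ref{humbert}. To arrange it here, multiply $g_\theta$ by a
positive function which equals $1$ on $M^\#$ and whose normal derivative cancels
the mean curvature. This changes neither $[g_\theta]$ nor $h_\theta$.
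\end{remark}

\begin{thebibliography}{99}

\bibitem{ab} K. Akutagawa and B. Botvinnik, \emph{The relative Yamabe invariant},
Comm. Anal. Geom. \textbf{10} (2002), 935--969.

\bibitem{acm} K. Akutagawa, G. Carron and R. Mazzeo, \emph{The Yamabe problem on
stratified spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1039--1079.

\bibitem{adh} B. Ammann, M. Dahl and E. Humbert, \emph{Smooth Yamabe invariant and
surgery}, J. Differential Geom. \textbf{94} (2013), 1--58; arXiv:0804.1418.

\bibitem{adh2} B. Ammann, M. Dahl and E. Humbert, \emph{Square-integrability of
solutions of the Yamabe equation}, Comm. Anal. Geom. \textbf{21} (2013),
891--916; arXiv:1111.2780.

\bibitem{ag} B. Ammann and N. Gro{\ss}e, \emph{Relations between threshold
constants for Yamabe type bordism invariants}, J. Geom. Anal. \textbf{26} (2016),
2842--2882; arXiv:1502.05232.

\bibitem{aubin} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et
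probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl.
\textbf{55} (1976), 269--296.

\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon,
\emph{Schr\"odinger operators}, Springer, 1987.

\bibitem{escobar} J. F. Escobar, \emph{The Yamabe problem on manifolds with
boundary}, J. Differential Geom. \textbf{35} (1992), 21--84.

\bibitem{gl} M. Gromov and H. B. Lawson, \emph{The classification of simply
connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111}
(1980), 423--434.

\bibitem{humbert} E. Humbert, \emph{Relative Yamabe invariant and c-concordant
metrics}, arXiv:0808.0787.

\bibitem{kobayashi} O. Kobayashi, \emph{Scalar curvature of a metric with unit
volume}, Math. Ann. \textbf{279} (1987), 253--265.

\bibitem{kosinski} A. A. Kosinski, \emph{Differential manifolds}, Academic Press,
1993.

\bibitem{lp} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer.
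Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{li} G. Li, \emph{Unbounded second Betti numbers of conformally compact
Einstein manifolds with uniformly positive Yamabe constants at conformal
infinity}, arXiv:2612.24855.

\bibitem{mckean} H. P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on
a manifold of negative curvature}, J. Differential Geom. \textbf{4} (1970),
359--366.

\bibitem{py} J. Petean and G. Yun, \emph{Surgery and the Yamabe invariant}, Geom.
Funct. Anal. \textbf{9} (1999), 1189--1199.

\bibitem{sy} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with
positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{schwartz} F. Schwartz, \emph{Monotonicity of the Yamabe invariant under
connect sum over the boundary}, Ann. Global Anal. Geom. \textbf{35} (2009),
115--131.

\bibitem{yao} X. Yao, \emph{On the Yamabe invariant of certain compact manifolds
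with boundary}, arXiv:2302.11445.

\end{thebibliography}

\end{document}
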